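\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp decay rates on $L^p$]{Sharp decay rates for bounded semigroups\\ on $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine the optimal decay rate of classical solutions to $u_t=Au$, when $A$ generates a bounded semigroup on $L^p$ and its resolvent grows like $|s|^\alpha$ along the imaginary axis. The rate is $\big((1+|2/p-1|\log t)/t\big)^{1/\alpha}$. Hence the logarithmic correction of Batty and Duyckaerts, which Borichev and Tomilov removed in Hilbert spaces, cannot be removed or weakened in $L^p$ for any $p\neq2$, even for contraction semigroups. The lower bound is obtained for every prescribed growth of the resolvent, by means of a system in which the $L^p$ loss due to oscillations exactly offsets the damping. The same system shows that the Weis--Wrobel theorem and the quantified Katznelson--Tzafriri theorem are optimal on $L^p$.
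\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study the long-time decay of the solution $u(t)=T(t)u_0$ to
\begin{equation}\label{eq:CP}
\begin{cases}
u_t=Au,\quad t>0,\\
u(0)=u_0\in D(A),
\end{cases}
\end{equation}
where $A$ generates a bounded $C_0$-semigroup $T(t)$ on a complex Banach space $X$. We assume that $A$ has no spectrum on the imaginary axis and that
\begin{equation}\label{eq:res}
\|R(is,A)\|\leq M(|s|),\qquad s\in\R,
\end{equation}
for a continuous, nondecreasing function $M:[0,\infty)\to(0,\infty)$. The decay of classical solutions is then measured by $\|T(t)A^{-1}\|$. Deducing it from~\eqref{eq:res} is the standard way to obtain energy decay for damped waves; see the survey~\cite{CST}.

We are interested in the case $X=L^p$, with $1\leq p<\infty$. The dependence on $p$ will be expressed by
\[ \theta=\theta(p)=\left|\frac2p-1\right|=\left|\frac1p-\frac1{p'}\right|\in[0,1]. \]

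\subsection{Decay estimates in Banach and Hilbert spaces}

Batty and Duyckaerts~\cite{BD} proved that, in any Banach space and for large $t$,
\begin{equation}\label{eq:BD}
\|T(t)A^{-1}\|\leq \frac{C}{M_{\log}^{-1}(t/C)},\qquad M_{\log}(s)=M(s)\big(\log(1+M(s))+\log(1+s)\big).
\end{equation}
For $M(s)=(1+s)^\alpha$, with $\alpha>0$, this is the rate $(t^{-1}\log t)^{1/\alpha}$. Borichev and Tomilov~\cite{BT} showed that the logarithm can be dropped if $X$ is a Hilbert space, and that it cannot be dropped in general. Their positive result was extended to more general $M$ in~\cite{BCT,RSS}, and their negative result in~\cite{BBT,DS}.

These counterexamples are shift semigroups on spaces of functions on a half-line. The spaces are built for the purpose, and their norm contains a supremum of the Laplace transform. The examples therefore give no information on $L^p$.

There are reasons to expect a better rate on $L^p$ when $1<p<\infty$. These spaces are uniformly convex and have nontrivial Fourier type, and Fourier type does improve the known estimates for semigroups which are not assumed to be bounded~\cite{WW,RV,DRV}. As far as we know, the following question has remained open:
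\begin{quote}
does the theorem of Borichev and Tomilov hold on $L^p$ for some $p\neq2$ and, if it does not, what is the optimal rate?
\end{quote}

Our approach has a parallel in the work of D'Abbicco and Ebert~\cite{DE} on multipliers of the form $e^{\pm itw(\xi)-ta(\xi)}$. There, the oscillating factor is harmless in $L^2$ but costs a power of the frequency in $L^p$, and the sharp estimate is found by letting the diffusive factor pay this cost. A perturbation of the phase is handled by a Taylor expansion, which isolates the unperturbed phase and leaves a remainder that can be estimated roughly.

Both ideas have analogues here, although no theorem of~\cite{DE} is applied. At frequencies $|s|\leq\rho$, assumption~\eqref{eq:res} provides a damping $e^{-ct/M(\rho)}$, whereas the passage from the resolvent to the semigroup costs $(\rho M(\rho))^\theta$. The two balance at
\[ t\approx\theta\,M(\rho)\log(\rho M(\rho)). \]
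This leads to the upper bound. For the lower bound we build a system in which the cost is really paid, at a constant rate, during this whole time. Its resolvent is computed by an expansion around the unperturbed phase.

\subsection{Results for bounded semigroups}

Our first result joins the estimates of~\cite{BD} and~\cite{BT}.

\begin{Thm}\label{thm:upper}
Let $1\leq p<\infty$ and $\alpha>0$. Let $A$ generate a $C_0$-semigroup on a space $L^p(\Omega)$, with $\|T(t)\|\leq K$, and assume~\eqref{eq:res} with $M(s)=(1+s)^\alpha$. Then
\begin{equation}\label{eq:upper}
\|T(t)A^{-1}\|\leq C\left(\frac{1+\theta\log t}{t}\right)^{\frac1\alpha},\qquad t\geq2,
\end{equation}
where $C$ depends only on $\alpha$ and $K$.
\end{Thm}

For a fixed $p$ this rate is known. The new information is that the coefficient of the logarithm vanishes linearly as $p\to2$. Our main result states that nothing more can be gained.

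\begin{Thm}\label{thm:lower}
Let $1\leq p<\infty$, $p\neq2$, and let $M:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing. Then there is a $C_0$-semigroup of contractions on $L^p(0,1)$ whose generator satisfies~\eqref{eq:res}, and such that
\begin{equation}\label{eq:lower}
\|T(t)A^{-1}\|\geq\frac{1}{400\,M_{\log}^{-1}(40\,t/\theta)}\qquad\text{for all sufficiently large $t$.}
\end{equation}
In particular, if $M(s)=(1+s)^\alpha$, then
\begin{equation}\label{eq:lowerpol}
\liminf_{t\to\infty}\left(\frac t{\log t}\right)^{\frac1\alpha}\|T(t)A^{-1}\|\geq\frac1{400}\left(\frac\theta{40}\right)^{\frac1\alpha}.
\end{equation}
\end{Thm}

So~\eqref{eq:BD} is optimal on every $L^p(0,1)$ with $p\neq2$, up to the value of $C$, and~\eqref{eq:upper} is optimal in both $t$ and $p$. We stress that no regularity or growth condition is imposed on $M$, and that the lower bound holds at all large times, not only along a sequence.

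\begin{Cor}\label{cor:compl}
Let $1<p<\infty$, $p\neq2$, and $\alpha>0$. Assume that $X$ has a complemented subspace isomorphic to $\ell^p$. Then there is a bounded $C_0$-semigroup on $X$ such that
\[ \|R(is,A)\|\leq C(1+|s|)^\alpha,\qquad \|T(t)A^{-1}\|\geq c\,(t^{-1}\log t)^{1/\alpha}, \]
for all $s\in\R$ and all large $t$.
\end{Cor}

This applies to every infinite-dimensional $L^p(\Omega)$, to the Sobolev spaces $W^{k,p}(\R^N)$ and to the Schatten classes $S_p$.

\subsection{Results for exponential decay and for powers of operators}

For a bounded semigroup and $\beta\geq0$, we put
\[ \omega_\beta(T)=\limsup_{t\to\infty}\frac1t\log\|T(t)(1-A)^{-\beta}\|. \]
We denote by $s_0(A)$ the infimum of those $\omega$ such that $R(z,A)$ exists and is bounded for $\Re z>\omega$. The theorem of Weis and Wrobel~\cite{WW} gives $\omega_\theta(T)\leq s_0(A)$ on $L^p$. The examples known to us for the sharpness of the exponent $\theta$ live on intersections of two Lebesgue spaces. On $L^p$ itself, half of this exponent is enough if the resolvent is assumed to be $\gamma$-bounded~\cite{vN}. Without that assumption, $\theta$ cannot be lowered.

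\begin{Thm}\label{thm:WW}
Let $1\leq p<\infty$, $p\neq2$. Then there is a $C_0$-semigroup of contractions on $L^p(0,1)$ such that
\[ s_0(A)\leq-1,\qquad \omega_\beta(T)\geq-\frac\beta\theta\quad\text{for any $\beta\in[0,1]$.} \]
In particular, $\omega_\beta(T)>s_0(A)$ for any $\beta\in[0,\theta)$.
\end{Thm}

The discrete counterpart of~\eqref{eq:BD} is due to Seifert~\cite{Se}. If $V$ is power-bounded, $\alpha\geq1$ and
\begin{equation}\label{eq:resd}
\|R(e^{i\phi},V)\|\leq C|\phi|^{-\alpha},\qquad 0<|\phi|\leq\pi,
\end{equation}
then $\|V^N(I-V)\|=O\big((N^{-1}\log N)^{1/\alpha}\big)$. The logarithm can be dropped in Hilbert spaces, and also in any space if $\alpha=1$, which is the case of Ritt operators. It is shown in~\cite{Se} that it is needed on a suitable Banach space when $\alpha>2$. We obtain its necessity on $L^p$, in the whole range $\alpha>1$.

\begin{Thm}\label{thm:KT}
Let $1\leq p<\infty$, $p\neq2$, and $\alpha>1$. Then there is a contraction $V$ on $L^p(0,1)$ which satisfies~\eqref{eq:resd} and
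\[ \|V^N(I-V)\|\geq c\left(\frac{\log N}N\right)^{\frac1\alpha}\qquad\text{for all sufficiently large $N$.} \]
\end{Thm}

\begin{Rem}
Our examples are not positive operators. We do not decide whether the logarithm in Theorem~\ref{thm:KT} is needed for positive contractions on $L^p$. No attempt is made to optimize the numerical constants.
\end{Rem}

\subsection{Plan of the paper}

The remaining sections are arranged as follows:
\begin{itemize}
\item in \S\ref{sec:model}, we introduce the model system;
\item in \S\ref{sec:mult}, we state the multiplier lemmas which describe it;
\item in \S\ref{sec:upper}, we prove Theorem~\ref{thm:upper};
\item in \S\ref{sec:opt}, we prove Theorems~\ref{thm:lower}, \ref{thm:WW} and~\ref{thm:KT}, and Corollary~\ref{cor:compl};
\item in \S\ref{sec:proofs}, we prove the lemmas of \S\ref{sec:mult}.
\end{itemize}

\subsection{Notation}

\begin{notation}
We write $R(z,A)=(z-A)^{-1}$ and $p'=p/(p-1)$. The letters $C,c$ denote positive constants, which may change from line to line.
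\end{notation}

\begin{notation}
The circle $\T=\R/2\pi\Z$ carries the normalized measure, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. We put $e_k(x)=e^{ikx}$, and $\hat f(k)$ is the $k$-th Fourier coefficient of $f$. For a function on the line, $\hat g(s)=\int e^{-ist}g(t)\,dt$.
\end{notation}

\begin{notation}
An operator $Q$ acting on vector-valued functions on $\T$ has the matrix symbol $q(k)$ if $Q(e_kv)=e_k\,q(k)v$ for any $k\in\Z$ and any constant vector $v$.
\end{notation}

\section{A model system with damped oscillations}\label{sec:model}

In this section and in the next one, $1\leq p<2$, so that $\theta=2/p-1>0$.

For integers $j\geq0$ and $0\leq r<2^j$, we define
\begin{equation}\label{eq:P}
P_{j,r}f(x)=2^{-j}\sum_{h=0}^{2^j-1}e^{-2\pi irh/2^j}f\big(x+2\pi h/2^j\big).
\end{equation}
This is the projection of $L^p(\T)$ onto the frequencies $k\equiv r\pmod{2^j}$. We denote by $Y_j$ the space $L^p(\T)$ with the equivalent norm
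\[ \|f\|_{(j)}=\Big(\sum_{r=0}^{2^j-1}\|P_{j,r}f\|_p^p\Big)^{\frac1p}. \]
The map $f\mapsto(P_{j,r}f)_r$ is a discrete Fourier transform of size $2^j$. It is our oscillating factor: it preserves the $L^2$ norm, but it loses $2^{j\theta}$ in $L^p$. Passing from $Y_j$ to $Y_{j+1}$ is one step of the Cooley--Tukey algorithm~\cite{CT}, and each step will cost exactly $2^\theta$.

We fix integers $L,m\geq1$, and we put
\[ n=mL,\qquad j(l)=\lfloor l/m\rfloor,\qquad c_l=2^{-\theta j(l)},\qquad l=0,\dots,n. \]
Let $Z$ be the space of $u=(u_0,\dots,u_n)\in L^p(\T)^{n+1}$, and let $E=\C^{n+1}$, with the norms
\[ \|u\|^p=\sum_{l=0}^nc_l^p\,\|u_l\|_{(j(l))}^p,\qquad |v|_E^p=\sum_{l=0}^nc_l^p\,|v_l|^p. \]
The weights $c_l$ provide the damping. On both spaces we consider the shift and the associated generator
\[ S(u_0,\dots,u_n)=(0,u_0,\dots,u_{n-1}),\qquad G=m(S-I). \]
For a given $\nu\geq0$, our model is
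\begin{equation}\label{eq:model}
u_t=Bu,\qquad B=8m\,\partial_x+\nu\,\partial_x^2+G.
\end{equation}
The symbol of $B$ is $b(k)+G$, where $b(k)=8imk-\nu k^2$. The propagator is a product of three commuting factors:
\begin{equation}\label{eq:factor}
e^{tB}=e^{8mt\partial_x}\,e^{\nu t\partial_x^2}\,e^{tG}.
\end{equation}
Precisely, $B$ denotes the generator of the $C_0$-semigroup~\eqref{eq:factor}. Trigonometric polynomials form a dense invariant subspace, hence a core. Therefore, a bounded operator on $Z$ with symbol $(z-b(k)-G)^{-1}$ is necessarily $R(z,B)$.

\begin{Rem}
The mechanism is the following. Under $e^{tG}$ the index $j(l)$ increases at unit speed on average. A single Fourier mode feels only the weights, so it decays exponentially. A packet of width $2^{-L}$ gains from the oscillating factor exactly what it loses from the weights, so it does not decay before $t\approx L$. The transport term is an isometry, so it does not affect the packet. It separates the modes, and so the resolvent sees only one of them at a time.

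The use of larger and larger Jordan blocks, placed at higher and higher frequencies, goes back to Zabczyk~\cite{Za}; see also~\cite{Wr}. Those examples have an unbounded resolvent to the right of the spectrum. Here the norms $\|\cdot\|_{(j)}$ keep it bounded.
\end{Rem}

\section{Multiplier lemmas}\label{sec:mult}

The four lemmas below are proved in \S\ref{sec:proofs}. All the constants in this section are absolute.

\begin{lemma}\label{lem:norms}
For any $j\geq0$:
\begin{itemize}
\item[(i)] $Y_j$ is isometric to the $\ell^p$-sum of $2^j$ copies of $L^p(\T)$;
\item[(ii)] translations are isometries of $Y_j$, $\|e_k\|_{(j)}=1$ and $|\hat f(k)|\leq\|f\|_{(j)}$;
\item[(iii)] $\|f\|_{(j+1)}\leq2^\theta\|f\|_{(j)}$;
\item[(iv)] if $f$ vanishes outside an open arc of length $2\pi2^{-j}$, then $\|f\|_{(j)}=2^{j\theta}\|f\|_p$.
\end{itemize}
\end{lemma}

By~(i), $Z$ is isometric to $L^p(0,1)$. By~(ii), the convolution with a scalar measure has norm on $Z$ at most the total variation of the measure. Again by~(ii), for any matrix $Q$,
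\begin{equation}\label{eq:mode}
\|e_k\,Q\hat u(k)\|\leq\|Q\|_{E\to E}\,\|u\|.
\end{equation}
By~(iii), $S$ is a contraction on $Z$. Consequently, each factor in~\eqref{eq:factor} is a contraction.

A single mode is damped at the rate
\[ \kappa_m=m\big(1-2^{-\theta/m}\big),\qquad\text{where}\quad \frac\theta2\leq\kappa_1\leq\kappa_m<1,\quad\lim_{m\to\infty}\kappa_m=\theta\log2. \]
The next lemma says that the resolvent detects this damping, uniformly in $L$.

\begin{lemma}\label{lem:res}
If $\Re z>-\kappa_m$, then $R(z,B)$ exists and
\[ \|R(z,B)\|\leq\frac2{\Re z+\kappa_m}+2. \]
\end{lemma}

The viscosity makes the resolvent small outside a bounded range of frequencies.

\begin{lemma}\label{lem:high}
Let $m=1$ and $\nu>0$. If $y\in\R$ and $|y|\geq\max\{12,2^{11}/\nu\}$, then $\|R(iy,B)\|\leq3/|y|$.
\end{lemma}

On the other hand, there is a solution which does not decay for a long time.

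\begin{lemma}\label{lem:packet}
There is a smooth $u\in Z$ such that $\|u\|=1$, $\|Bu\|\leq C(m2^L+\nu4^L)$ and, for any $\delta\in(0,1)$,
\[ \|e^{tB}u\|\geq\frac{\delta^2}8-C\nu t\,4^L,\qquad0\leq t\leq(1-\delta)L. \]
\end{lemma}

We will mostly use these lemmas in the following form.

\begin{Cor}\label{cor:block}
There is $\Lambda_0>0$ with the following property. For any $\Lambda\geq\Lambda_0$, there is a contraction semigroup $e^{tB_\Lambda}$ on a space $Z_\Lambda$ isometric to $L^p(0,1)$, such that
\begin{align}
\label{eq:b1}&\|R(z,B_\Lambda)\|\leq6/\theta,&&\Re z\geq0,\\
\label{eq:b2}&\|R(iy,B_\Lambda)\|\leq3/|y|,&&y\in\R,\ |y|\geq\Lambda.
\end{align}
Moreover, there is a unit vector $u\in D(B_\Lambda)$ such that
\begin{equation}\label{eq:b3}
\|B_\Lambda u\|\leq C\Lambda^{\frac13},\qquad\|e^{tB_\Lambda}u\|\geq\frac1{64}\quad\text{for }0\leq t\leq\frac{\log\Lambda}5.
\end{equation}
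\end{Cor}

\begin{proof}
We take $m=1$, $\nu=2^{11}/\Lambda$ and $L=\lfloor\log_8\Lambda\rfloor$. Lemma~\ref{lem:res} gives~\eqref{eq:b1}, since $2/\kappa_1+2\leq6/\theta$. Lemma~\ref{lem:high} gives~\eqref{eq:b2}. We have $2^L\leq\Lambda^{1/3}$ and $\nu L4^L\leq C\Lambda^{-1/3}\log\Lambda$, and $L/2\geq(\log\Lambda)/5$ for large $\Lambda$. So~\eqref{eq:b3} follows from Lemma~\ref{lem:packet} with $\delta=1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Splitting an orbit into low and high frequencies is a known device~\cite{CS,RSS}, and so is the use of Fourier type~\cite{WW,RV}. We combine them with cut-off functions of Ehrenpreis type, which make the damping explicit.

Let $X=L^p(\Omega)$ and $q=\min\{p,p'\}$, so that $\theta=1/q-1/q'$. In this section $\|\cdot\|_{L^r}$ is the norm of $L^r(\R;X)$. Since $q\leq p\leq q'$, the Hausdorff--Young and Minkowski inequalities give
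\begin{equation}\label{eq:HY}
\|\hat g\|_{L^{q'}}\leq(2\pi)^{\frac1{q'}}\|g\|_{L^q}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\rho\geq1$, let $\ell\geq1$ be an integer, and put $h=4M(2\rho)$. We define $\chi$ as the convolution of $\mathbf 1_{[0,2\ell h]}$ with $\ell$ copies of $h^{-1}\mathbf 1_{[0,h]}$. Then $\chi$ is supported in $[0,3\ell h]$, $\chi=1$ on $[\ell h,2\ell h]$, and
\[ \|\chi^{(j)}\|_{\infty}\leq(2/h)^j,\qquad j=0,\dots,\ell. \]
For $y\in D(A)$, let $g_j(t)=\chi^{(j)}(t)\,T(t)y$, extended by zero to $t<0$. If $j<\ell$, then $g_j$ is Lipschitz and $g_j'=Ag_j+g_{j+1}$. Hence $(is-A)\hat g_j(s)=\hat g_{j+1}(s)$, so that
\begin{equation}\label{eq:parts}
\hat g_0(s)=R(is,A)^\ell\,\hat g_\ell(s).
\end{equation}
We fix a Schwartz function $\varphi$ such that $\hat\varphi(0)=1$, $|\hat\varphi|\leq1$ and $\hat\varphi=0$ outside $[-2,2]$. We put $\varphi_\rho(t)=\rho\varphi(\rho t)$.

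At low frequencies, we apply in turn~\eqref{eq:HY}, \eqref{eq:parts}, H\"older's inequality, and~\eqref{eq:HY} again:
\[ \begin{split}
\|g_0\ast\varphi_\rho\|_{L^{q'}}&\leq C\,\|\mathbf 1_{[-2\rho,2\rho]}\,\hat g_0\|_{L^q}\leq C\,M(2\rho)^\ell\,\rho^\theta\,\|\hat g_\ell\|_{L^{q'}}\\
&\leq C\,M(2\rho)^\ell\,\rho^\theta\,\|g_\ell\|_{L^q}\leq CK\,2^{-\ell}\rho^\theta(\ell h)^{\frac1q}\|y\|.
\end{split} \]
At high frequencies, we use $h\geq4$ and $\|y\|\leq M(0)\|Ay\|=\|Ay\|$ to get
\[ \|g_0-g_0\ast\varphi_\rho\|_{L^{q'}}\leq C\rho^{-1}\|g_0'\|_{L^{q'}}\leq CK\rho^{-1}(\ell h)^{\frac1{q'}}\|Ay\|. \]
If $t\geq2\ell h$, then $\|T(t)y\|\leq K\|g_0(\tau)\|$ for any $\tau\in[\ell h,2\ell h]$. Therefore,
\begin{equation}\label{eq:balance}
\|T(t)y\|\leq CK^2\Big(2^{-\ell}\,(\rho\ell h)^\theta\,\|y\|+\rho^{-1}\|Ay\|\Big),\qquad t\geq2\ell h,
\end{equation}
with an absolute constant $C$. The first term is the product of the damping and of the $L^p$ loss.

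From now on, the constants may depend on $\alpha$ and $K$. We have $\ell^\theta2^{-\ell}\leq2\cdot2^{-\ell/2}$ and $\rho h\leq C\rho^{1+\alpha}$. So there is $\ell\leq C(1+\theta\log\rho)$ for which the coefficient of $\|y\|$ in~\eqref{eq:balance} is at most $1/4$. This proves that
\begin{equation}\label{eq:step}
\|T(t)y\|\leq\frac14\|y\|+\frac C\rho\|Ay\|,\qquad t\geq t(\rho):=C\rho^\alpha(1+\theta\log\rho).
\end{equation}
Let $\tau_{-1}=0$ and $\tau_i=\tau_{i-1}+t(2^i)$ for $i\geq0$, and put
\[ F_i=\sup_{t\geq\tau_i}\|T(t)A^{-1}\|. \]
We apply~\eqref{eq:step} with $\rho=2^i$ and $y=T(\tau_{i-1})A^{-1}x$. Since $\|Ay\|\leq K\|x\|$, we obtain $F_i\leq F_{i-1}/4+C2^{-i}$. As $F_{-1}\leq K$, it follows that
\[ F_i\leq C\,2^{-i},\qquad\text{where}\quad\tau_i\leq C\,2^{i\alpha}(1+\theta i). \]
Given $t\geq2$, we define $\rho>0$ by $C_1\rho^\alpha(1+\theta\log t)=t$, where $C_1\geq1$ is a large constant. If $\rho<1$, then~\eqref{eq:upper} follows from $\|T(t)A^{-1}\|\leq K$. Otherwise, let $2^i\leq\rho<2^{i+1}$. Then $i\leq C\log t$, with $C$ independent of $C_1$, so that $\tau_i\leq t$ if $C_1$ is large enough. Hence $\|T(t)A^{-1}\|\leq F_i\leq C/\rho$, which is~\eqref{eq:upper}.
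\end{proof}

\section{Optimality of the estimates}\label{sec:opt}

It is enough to consider $1\leq p<2$. Indeed, for $2<p<\infty$ we may take the adjoints of the examples on $L^{p'}$. The adjoint semigroups are strongly continuous by reflexivity, all the operator norms involved are unchanged, and $\theta(p)=\theta(p')$.

Each example is an $\ell^p$-sum of countably many blocks. An $\ell^p$-sum of spaces isometric to $L^p(0,1)$ is again isometric to $L^p(0,1)$. A direct sum of $C_0$-semigroups of contractions is a $C_0$-semigroup of contractions. If the resolvents of the blocks at a point $z$ are uniformly bounded, then their direct sum is the resolvent of the sum.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\sigma$ range over the powers of $2$ which exceed a large constant, depending on $p$ and $M$. We put
\[ \mu=\frac{\theta M(\sigma)}6,\qquad\Lambda=\mu\sigma,\qquad A_\sigma=2i\sigma+\mu^{-1}B_\Lambda,\qquad A=\bigoplus_\sigma A_\sigma. \]
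Since $\mu\geq\theta M(0)/6$, we have $\Lambda\to\infty$ as $\sigma\to\infty$, and Corollary~\ref{cor:block} applies. Each $A_\sigma$ generates a contraction semigroup, and
\[ R(is,A_\sigma)=\mu\,R\big(i\mu(s-2\sigma),B_\Lambda\big). \]
If $s\geq\sigma$, then~\eqref{eq:b1} gives $\|R(is,A_\sigma)\|\leq M(\sigma)\leq M(s)$. If $s<\sigma$, then $\mu|s-2\sigma|\geq\Lambda$, and~\eqref{eq:b2} gives $\|R(is,A_\sigma)\|\leq3/\sigma\leq M(0)$. Thus $A$ satisfies~\eqref{eq:res}.

Let $u$ be as in~\eqref{eq:b3}. For large $\sigma$,
\[ \|A_\sigma u\|\leq2\sigma+C\mu^{-1}\Lambda^{\frac13}=2\sigma+C\sigma\Lambda^{-\frac23}\leq3\sigma. \]
Testing $T(t)A^{-1}$ on $A_\sigma u$, we find
\begin{equation}\label{eq:plateau}
\|T(t)A^{-1}\|\geq\frac{\|e^{tB_\Lambda/\mu}u\|}{\|A_\sigma u\|}\geq\frac1{192\,\sigma},\qquad0\leq t\leq\frac{\mu\log\Lambda}5.
\end{equation}
The difference between $\log\Lambda$ and $\log(1+M(\sigma))+\log(1+\sigma)$ stays bounded as $\sigma\to\infty$. Hence, for large $\sigma$,
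\[ \frac{\mu\log\Lambda}5\geq\frac\theta{40}\,M_{\log}(\sigma). \]
The function $M_{\log}$ is continuous, strictly increasing and unbounded. For large $t$, let $\rho=M_{\log}^{-1}(40t/\theta)$, and let $\sigma$ be the power of $2$ in $[\rho,2\rho)$. Then~\eqref{eq:plateau} applies, and it gives~\eqref{eq:lower}.

If $M(s)=(1+s)^\alpha$, then $M_{\log}(s)\sim(1+\alpha)s^\alpha\log s$ as $s\to\infty$. Therefore,
\[ M_{\log}^{-1}(\tau)\sim\left(\frac\alpha{1+\alpha}\,\frac\tau{\log\tau}\right)^{\frac1\alpha},\qquad\tau\to\infty, \]
and~\eqref{eq:lowerpol} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compl}]
We first construct the semigroup on $\ell^p$ and, by duality, we may assume $1<p<2$. In each block of the previous proof, we replace $u$ by a Fej\'er mean $\tilde u$, of a degree $D$ so large that $\|u-\tilde u\|\leq1/128$. Then $\|A_\sigma\tilde u\|\leq\|A_\sigma u\|$, and the lower bound in~\eqref{eq:b3} holds for $\tilde u$ with $1/128$ in place of $1/64$.

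We restrict the block to the trigonometric polynomials of degree at most $D$. This subspace is invariant under the semigroup and under the resolvent. So~\eqref{eq:res} still holds, and so does~\eqref{eq:plateau}, with a smaller constant.

Under the isometry constructed in the proof of Lemma~\ref{lem:norms}(i), the subspace is an $\ell^p$-sum of subspaces of $L^p(\T)$, each spanned by consecutive exponentials. By the Marcinkiewicz--Zygmund sampling theorem~\cite[Chapter~X, \S7]{Zy}, the span of $N$ consecutive exponentials in $L^p(\T)$ is isomorphic to $\ell^p_N$, with constants depending only on $p\in(1,\infty)$. Thus the sum of the restricted blocks is isomorphic to $\ell^p$.

Finally, if $X$ is isomorphic to $\ell^p\oplus X_0$, we let $A=-I$ on $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WW}]
For any $L\geq1$, let $B$ be as in~\eqref{eq:model}, with $m=L$ and $\nu=0$. We put $A_L=\kappa_L^{-1}B$ and $A=\bigoplus_LA_L$. Since $\kappa_L<1$, Lemma~\ref{lem:res} gives
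\[ \|R(z,A_L)\|=\kappa_L\|R(\kappa_Lz,B)\|\leq\frac2{1+\Re z}+2,\qquad\Re z>-1. \]
Hence $s_0(A)\leq-1$.

Let $u$ be the vector given by Lemma~\ref{lem:packet} in the $L$-th block. Then $\|(1-A)u\|\leq CL2^L$, where $C$ depends on $p$. The moment inequality~\cite[\S II.5]{EN} yields
\[ \|(1-A)^\beta u\|\leq C(L2^L)^\beta,\qquad\beta\in[0,1]. \]
Let $\delta\in(0,1)$ and $t_L=(1-\delta)L\kappa_L$. Then $\|T(t_L)u\|\geq\delta^2/8$, so that
\[ \|T(t_L)(1-A)^{-\beta}\|\geq c\,\delta^2\,(L2^L)^{-\beta}. \]
Since $t_L\sim(1-\delta)\,\theta L\log2$ as $L\to\infty$, we get $\omega_\beta(T)\geq-\beta/((1-\delta)\theta)$. It remains to let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KT}]
Let $\eps$ range over the sufficiently small powers of $1/2$. We put
\[ \mu=\eps^{-\alpha},\qquad\Lambda=\mu\eps,\qquad J=\mu R(\mu,B_\Lambda),\qquad V_\eps=e^{2i\eps}J,\qquad V=\bigoplus_\eps V_\eps. \]
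Since $\alpha>1$, we have $\Lambda\to\infty$ as $\eps\to0$. The operator $V$ is a contraction.

We first prove~\eqref{eq:resd}. Let $\psi=\phi-2\eps$ and $z=\mu(1-e^{-i\psi})$, so that $\Re z\geq0$. From $e^{i\psi}-J=e^{i\psi}\mu^{-1}(z-B_\Lambda)J$ we get
\[ R(e^{i\psi},J)=e^{-i\psi}\big(I+(\mu-z)R(z,B_\Lambda)\big), \]
and hence
\[ \|R(e^{i\phi},V_\eps)\|\leq1+\mu\|R(z,B_\Lambda)\|. \]
If $0<|\phi|\leq4\eps$, the right-hand side is at most $1+6\mu/\theta\leq C|\phi|^{-\alpha}$, by~\eqref{eq:b1}. If $4\eps<|\phi|\leq\pi$, then $2\eps\leq|\phi|/2\leq|\psi|\leq3\pi/2$, and we distinguish two cases.
\begin{itemize}
\item If $|\psi|\geq\pi/2$, then $\Re z\geq\mu$, so that $\mu\|R(z,B_\Lambda)\|\leq1$.
\item If $|\psi|<\pi/2$, then $|\Im z|\geq\mu|\psi|/2\geq\Lambda$. The resolvent identity and the bound $(\Re z)\|R(z,B_\Lambda)\|\leq1$ give $\|R(z,B_\Lambda)\|\leq2\|R(i\Im z,B_\Lambda)\|$. By~\eqref{eq:b2}, we get $\mu\|R(z,B_\Lambda)\|\leq24/|\phi|$.
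\end{itemize}
This proves~\eqref{eq:resd}.

Now let $u$ be as in~\eqref{eq:b3}, and let $1\leq N\leq(\mu\log\Lambda)/5$. The operator $J^N$ is the average of $e^{tB_\Lambda}$ with respect to the Gamma distribution with mean $N/\mu$ and standard deviation $\sqrt N/\mu$. Using $\mu\geq\Lambda$, we obtain
\[ \|J^Nu-e^{NB_\Lambda/\mu}u\|\leq\frac{\sqrt N}\mu\,\|B_\Lambda u\|\leq C\Lambda^{-\frac16}(\log\Lambda)^{\frac12}. \]
So $\|J^Nu\|\geq1/128$ for small $\eps$. Moreover,
\[ \|(I-J)u\|\leq\mu^{-1}\|B_\Lambda u\|\leq C\eps\Lambda^{-\frac23}. \]
Writing $I-V_\eps=(1-e^{2i\eps})I+e^{2i\eps}(I-J)$, we conclude that
\[ \|V^N(I-V)\|\geq\frac{|1-e^{2i\eps}|}{128}-C\eps\Lambda^{-\frac23}\geq\frac\eps{128},\qquad1\leq N\leq\frac{\alpha-1}5\,\eps^{-\alpha}\log\frac1\eps. \]
For large $N$, the largest admissible $\eps$ is comparable to $(N^{-1}\log N)^{1/\alpha}$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:norms}--\ref{lem:packet}}\label{sec:proofs}

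\begin{proof}[Proof of Lemma~\ref{lem:norms}]
We can write $P_{j,r}f(x)=e^{irx}g_r(2^jx)$ for a unique $g_r\in L^p(\T)$, and $\|P_{j,r}f\|_p=\|g_r\|_p$. Every family $(g_r)_r$ arises in this way. This proves~(i).

The projections commute with translations, and the frequency $k$ belongs to exactly one residue class. This gives~(ii).

To prove~(iii), we fix $r$ and put $g=P_{j,r}f$ and $\tilde g(x)=e^{-i\pi r/2^j}g(x+\pi/2^j)$. The map $g\mapsto\tilde g$ multiplies the Fourier coefficient of index $r+2^jh$ by $(-1)^h$. Hence
\[ P_{j+1,r}f=\frac{g+\tilde g}2,\qquad P_{j+1,r+2^j}f=\frac{g-\tilde g}2. \]
For $1\leq p\leq2$ and $\zeta_1,\zeta_2\in\C$, we have Clarkson's inequality
\[ |\zeta_1+\zeta_2|^p+|\zeta_1-\zeta_2|^p\leq2\big(|\zeta_1|^2+|\zeta_2|^2\big)^{\frac p2}\leq2\big(|\zeta_1|^p+|\zeta_2|^p\big). \]
Since $\|\tilde g\|_p=\|g\|_p$, it follows that
\[ \|P_{j+1,r}f\|_p^p+\|P_{j+1,r+2^j}f\|_p^p\leq2^{2-p}\|P_{j,r}f\|_p^p. \]
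We sum over $r$ and use $2-p=p\theta$.

Under the assumption in~(iv), the $2^j$ translates in~\eqref{eq:P} have disjoint supports. So $\|P_{j,r}f\|_p^p=2^{j(1-p)}\|f\|_p^p$ for any $r$, and $\|f\|_{(j)}^p=2^{j(2-p)}\|f\|_p^p$.
\end{proof}

In the next proof we isolate the unperturbed phase; a similar step appears in~\cite{DE}.

\begin{proof}[Proof of Lemma~\ref{lem:res}]
On the finite-dimensional space $E$ we have
\[ \|S^h\|_{E\to E}\leq2^{-\theta\lfloor h/m\rfloor}\leq2\cdot2^{-\theta h/m},\qquad h\geq0. \]
Therefore $\|G\|_{E\to E}\leq2m$, and
\begin{equation}\label{eq:modedecay}
\|e^{tG}\|_{E\to E}\leq e^{-mt}\sum_{h\geq0}\frac{(mt)^h}{h!}\,2\cdot2^{-\theta h/m}=2e^{-\kappa_mt}.
\end{equation}
Let $d_k=z-b(k)$, and let $k_0$ be an integer nearest to $(\Im z)/(8m)$. Since $\Re d_{k_0}\geq\Re z$, integrating~\eqref{eq:modedecay} against $|e^{-td_{k_0}}|$ gives
\[ \|(d_{k_0}-G)^{-1}\|_{E\to E}\leq\frac2{\Re z+\kappa_m}. \]
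By~\eqref{eq:mode}, this bounds the contribution of the mode $k_0$.

For $k\neq k_0$ we have
\[ |d_k|\geq|\Im z-8mk|\geq4m|k-k_0|\geq2\|G\|_{E\to E}. \]
We expand to first order in $G$:
\[ (d_k-G)^{-1}=d_k^{-1}I+r_k,\qquad r_k=d_k^{-1}G\,(d_k-G)^{-1}. \]
The leading term is scalar, and
\[ \sum_{k\neq k_0}|d_k|^{-2}\leq\frac{\pi^2}{48m^2}<1. \]
So it acts as the convolution with a function whose $L^2(\T)$ norm, hence also whose $L^1(\T)$ norm, is less than $1$. The remainder satisfies
\[ \sum_{k\neq k_0}\|r_k\|_{E\to E}\leq\sum_{k\neq k_0}\frac{4m}{|d_k|^2}\leq\frac{\pi^2}{12m}<1, \]
so it can be summed mode by mode, using~\eqref{eq:mode}. The three contributions add up to a bounded operator with symbol $(z-b(k)-G)^{-1}$ and with the stated norm.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
Let $\zeta^2=iy/\nu$, with $\Re\zeta=|\zeta|/\sqrt2>0$. The function $\Gamma(x)=e^{-\zeta|x|}/(2\nu\zeta)$ on the line satisfies
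\[ \hat\Gamma(k)=\frac1{iy+\nu k^2},\qquad\|\Gamma\|_{L^1(\R)}=\frac{\sqrt2}{|y|},\qquad\|\Gamma'\|_{L^1(\R)}=\sqrt{\frac2{\nu|y|}}. \]
On $Z$, we define $Q_0u=\Gamma\ast u$ and $Q_1u=8\,\Gamma'\ast u+GQ_0u$. Translations are isometries of $Z$, and $\|G\|\leq2$. Hence
\[ \|Q_0\|\leq\frac{\sqrt2}{|y|},\qquad\|Q_1\|\leq8\sqrt{\frac2{\nu|y|}}+\frac{2\sqrt2}{|y|}\leq\frac12. \]
The operator $Q_0(I-Q_1)^{-1}$ has symbol $(iy+\nu k^2-8ik-G)^{-1}$. So it is $R(iy,B)$, and its norm is at most $2\sqrt2/|y|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:packet}]
We fix a nonzero $f_0\in\mathcal C_c^\infty(-\pi,\pi)$. For $|x|\leq\pi$, let $f(x)$ be the positive multiple of $f_0(2^Lx)$ with $\|f\|_p^p=(n+1)^{-1}$. We put $u=(f,\dots,f)$.

Lemma~\ref{lem:norms}(iv) applies to $f$, $f'$ and $f''$ for any $j\leq L$, and the factor $2^{j\theta}$ cancels the weight. That is,
\begin{equation}\label{eq:cancel}
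c_l\,\|f^{(i)}\|_{(j(l))}=\|f^{(i)}\|_p,\qquad l=0,\dots,n,\quad i=0,1,2.
\end{equation}
Thus $\|u\|=1$, $\|\partial_xu\|\leq C2^L$ and $\|\partial_x^2u\|\leq C4^L$. This gives the bound for $\|Bu\|$.

The $l$-th component of $e^{tG}u$ is $\pi_l\,f$, where
\[ \pi_l=e^{-mt}\sum_{h=0}^l\frac{(mt)^h}{h!}. \]
Markov's inequality for the Poisson distribution gives $1-\pi_l\leq mt/(l+1)$. If $t\leq(1-\delta)L$ and $l\geq(1-\delta/2)n$, then
\[ \pi_l\geq1-\frac{1-\delta}{1-\delta/2}\geq\frac\delta2. \]
There are at least $\delta n/2\geq\delta(n+1)/4$ such indices $l\leq n$. By~\eqref{eq:cancel},
\[ \|e^{tG}u\|\geq\frac\delta2\Big(\frac\delta4\Big)^{\frac1p}\geq\frac{\delta^2}8. \]
Finally, the first factor in~\eqref{eq:factor} is an isometry, and
\[ \|(e^{\nu t\partial_x^2}-I)\,e^{tG}u\|\leq\nu t\,\|\partial_x^2u\|\leq C\nu t\,4^L. \]
The last two estimates give the lower bound for $\|e^{tB}u\|$.
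\end{proof}

\end{document}
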